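\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\sC{\mathsf{C}}
\def\sE{\mathsf{E}}
\def\sM{\mathsf{M}}
\def\sS{\mathsf{S}}
\def\sT{\mathsf{T}}
\def\sU{\mathsf{U}}
\def\sV{\mathsf{V}}
\def\sX{\mathsf{X}}
\def\sY{\mathsf{Y}}
\def\add{\mathsf{add}\,}
\def\mod{\mathsf{mod}\,}
\def\Mod{\mathsf{Mod}\,}
\def\Coker{\operatorname{Coker}}
\def\cone{\operatorname{cone}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\ind{\operatorname{ind}}
\def\Ker{\operatorname{Ker}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Two-term silting and support $\tau$-tilting]{Two-term silting subcategories and support $\tau$-tilting pairs: a direct proof}
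\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the Iyama--J\o rgensen--Yang bijections between two-term silting subcategories and support $\tau$-tilting pairs, and between two-term silting objects and support $\tau$-tilting modules. The inverse map is given by a formula whose values are presilting by definition. One criterion for a cone to belong to such a value accounts for $\tau$-rigidity, for the approximation axiom, and for Bongartz completion.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper gives a direct route between two kinds of objects attached to a silting subcategory $\sS$ of a triangulated category $\sT$.
\begin{itemize}
\item Silting subcategories which are \emph{two-term}, that is, contained in $\sC=\sS*\Sigma\sS$.
\smallskip
\item Support $\tau$-tilting pairs of $\mod\sS$.
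\end{itemize}
They are linked by the functor $F:\sT\to\Mod\sS$ given by $Ft=\sT(-,t)|_{\sS}$. The following result is due to Iyama, J\o rgensen, and Yang \cite[thm.\ 0.2]{IJY}. It extends the case of finite dimensional algebras treated in \cite[thm.\ 3.2]{AIR}.

\begin{Theorem}[=Theorems \ref{thm:pairs} and \ref{thm:modules}]
\label{thm:intro}
Suppose that the objects of $\sC$ decompose into indecomposables, uniquely up to order and isomorphism. Then $F$ induces a bijection between
\begin{itemize}
\item[(i)] two-term silting subcategories of $\sT$, and
\smallskip
\item[(ii)] support $\tau$-tilting pairs of $\mod\sS$.
\end{itemize}
Suppose that $\sT$ is Krull--Schmidt, and linear and Hom-finite over a commutative ring, and that $\sS=\add s$. Then $\sT(s,-)$ induces a bijection between the isomorphism classes of
\begin{itemize}
\item[(iii)] basic two-term silting objects of $\sT$, and
\smallskip
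\item[(iv)] basic support $\tau$-tilting modules over $E=\End_{\sT}(s)$.
\end{itemize}
\end{Theorem}

The proof in \cite{IJY} first treats presilting subcategories and $\tau$-rigid pairs. It lifts a support $\tau$-tilting pair by choosing presentations, enlarges the lift, and checks that the result is still presilting. The second bijection needs a further construction, Bongartz completion. The argument relies on the classification of bounded co-t-structures \cite[cor.\ 5.9]{MSSS}, an equivalence with a quotient category \cite[prop.\ 6.2]{IY}, and \cite[thms.\ 2.18 and 2.27]{AI}. The later proof in \cite{ZZ}, which works over an algebraically closed field, also passes through $\tau$-rigid pairs. For versions in other settings, see \cite{PanZ}, \cite{WZ}, and \cite{HZ}.

We begin instead with a formula for the inverse. For \emph{any} subcategory $\sM$ of $\mod\sS$, put
\[
  \Gamma(\sM)=\{\,x\in\sC \mid Fx\in\sM, \text{ and }
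  \sT(x,\Sigma y)=0 \text{ for all } y\in\sC \text{ with } Fy\in\sM\,\}.
\]
This is automatically presilting, and it never has to be enlarged. The two axioms for a support $\tau$-tilting pair turn out to ask for morphisms with one and the same property, and Lemma \ref{lem:cone} translates this property into the statement that a cone lies in $\Gamma(\sM)$. This gives the first bijection. For the second, we apply the same lemma to the factor modules of powers of a $\tau$-rigid module, and count summands.

None of the results cited above is assumed, and the fragments of them which we need are proved directly. We use only the axioms of triangulated categories, Yoneda's Lemma, and elementary facts on Krull--Schmidt categories and semiperfect rings. We do not assume that $\sT$ is idempotent complete. The theorems of \cite{IJY} on co-t-structures and torsion classes are neither used nor reproved.

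Several ingredients have been used before. Recovering a silting subcategory as a class of Ext-projective objects parallels \cite[thm.\ 2.7]{AIR}. For a functorially finite torsion class $\sM$ over a finite dimensional algebra, $\Gamma(\sM)$ is the core of the cotorsion pair studied in \cite{PZ} and \cite{BZ}. The exact sequence behind Lemma \ref{lem:cone} occurs in the proofs of \cite[lem.\ 3.2 and thm.\ 3.3]{IJY}. Counting summands by indices follows \cite{DK}, and completing by an approximation goes back to \cite{Bo}. Our contribution is to apply $\Gamma$ to arbitrary subcategories and so to merge the separate constructions into one.

\section{Definitions and conventions}

Direct sums are finite. A \emph{subcategory} is full and closed under isomorphisms, direct sums, and direct summands, and $\add x$ is the smallest one containing $x$. Throughout, $\sT$ is an essentially small triangulated category with suspension $\Sigma$. We write $\sX*\sY$ for the class of middle terms of triangles $x\to t\to y\to\Sigma x$ with $x\in\sX$, $y\in\sY$. The operation $*$ is associative by the octahedral axiom.

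\begin{Definition}
A subcategory $\sU\subseteq\sT$ is \emph{presilting} if $\sT(\sU,\Sigma^{\geq1}\sU)=0$. It is \emph{silting} if, moreover, no proper thick subcategory of $\sT$ contains it. An object $u$ is \emph{silting} if $\add u$ is.
\end{Definition}

For a subcategory $\sS\subseteq\sT$, let $\Mod\sS$ be the category of contravariant additive functors from $\sS$ to abelian groups. The cokernels of morphisms between representable functors form the subcategory $\mod\sS$.

\begin{Definition}
\label{def:pair}
Let $\sM$ be a subcategory of $\mod\sS$. Call a morphism $\varphi$ of $\mod\sS$ \emph{$\sM$-admissible} if $\Coker\varphi\in\sM$ and $\Hom(\varphi,m)$ is surjective for every $m\in\sM$.

Put $\Ker\sM=\{\,s\in\sS\mid m(s)=0\text{ for all }m\in\sM\,\}$. A \emph{support $\tau$-tilting pair} is a pair $(\sM,\Ker\sM)$ with the following properties.
\begin{itemize}
\item[(T1)] Every object of $\sM$ is the cokernel of an $\sM$-admissible morphism between projective objects of $\mod\sS$.
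\smallskip
\item[(T2)] Every representable functor has an $\sM$-admissible morphism to an object of $\sM$.
\end{itemize}
\end{Definition}

This is \cite[def.\ 1.3]{IJY} in different words. Axiom (T1) says that $\sM$ is $\tau$-rigid, and (T2) asks for left $\sM$-approximations with cokernels in $\sM$.

In a Krull--Schmidt category, $\#x$ denotes the number of isomorphism classes of indecomposable summands of $x$, and $x$ is \emph{basic} if each occurs only once.

\begin{Definition}[{\cite[def.\ 1.5]{IJY}}]
\label{def:module}
Let $E$ be a ring whose category $\mod E$ of finitely presented right modules is Krull--Schmidt. Then $N\in\mod E$ is \emph{support $\tau$-tilting} if
\begin{itemize}
\item[(i)] $N$ is the cokernel of a morphism $\pi$ between finitely generated projective modules with $\Hom_E(\pi,N)$ surjective, and
\smallskip
\item[(ii)] $Ne=0$ and $\#N=\#(E/EeE)$ for some idempotent $e\in E$.
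\end{itemize}
Here $E/EeE$ is viewed as a projective module over itself.
\end{Definition}

\section{Silting subcategories and vanishing conditions}

In this section, $\sU$ is a silting subcategory of $\sT$. The statements are known, see \cite[sec.\ 2]{AI} and \cite[sec.\ 2]{IJY}. The reordering of factors in the first proof is taken from \cite{AI}.

\begin{Lemma}
\label{lem:vanishing}
Let $t\in\sT$.
\begin{itemize}
\item[(i)] $t\in\sU$ if and only if $\sT(\sU,\Sigma^{\geq1}t)=0=\sT(t,\Sigma^{\geq1}\sU)$.
\smallskip
\item[(ii)] $t\in\sU*\Sigma\sU$ if and only if $\sT(\sU,\Sigma^{\geq1}t)=0=\sT(t,\Sigma^{\geq2}\sU)$. In this case, every right $\sU$-approximation of $t$ has its cone in $\Sigma\sU$.
\end{itemize}
\end{Lemma}

\begin{proof}
The vanishing conditions are clearly necessary, so suppose $\sT(\sU,\Sigma^{\geq1}t)=0$.

The objects lying in finite $*$-products of shifts of $\sU$ form a class closed under shifts and cones. So do their summands, since $\cone h$ is a summand of $\cone(h\oplus0)$. Hence these summands exhaust $\sT$. For $i\geq j$ the triangles defining $\Sigma^i\sU*\Sigma^j\sU$ split, so the factors of a product can be put in increasing order and equal factors merged. Thus there are a split epimorphism $p:w\to t$ and triangles
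\[
  w'\to w\to b\to\Sigma w',\qquad a\to w'\to u\to\Sigma a
\]
with $a\in\Sigma^{-n}\sU*\cdots*\Sigma^{-1}\sU$, $u\in\sU$, and $b\in\Sigma\sU*\cdots*\Sigma^n\sU$. Since $\sT(a,t)=0$, the composite $w'\to w\to t$ factors through a morphism $q:u\to t$.

Let $z$ satisfy $\sT(z,\Sigma^{\geq1}\sU)=0$. Any morphism $z\to t$ lifts along $p$, and then lifts to $w'$ because $\sT(z,b)=0$. So it factors through $q$.

(i) Taking $z=t$ shows that $q$ is a split epimorphism, so $t\in\sU$.

(ii) Taking $z\in\sU$ shows that $t$ has a right $\sU$-approximation. Complete any such approximation to a triangle $v\to u_0\to t\to\Sigma v$. The long exact sequences give $\sT(\sU,\Sigma^{\geq1}v)=0=\sT(v,\Sigma^{\geq1}\sU)$, where $\sT(\sU,\Sigma v)=0$ comes from the approximation property. So $v\in\sU$ by (i).
\end{proof}

\begin{Corollary}
\label{cor:vanishing}
\begin{itemize}
\item[(i)] No presilting subcategory properly contains $\sU$.
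\smallskip
\item[(ii)] $\sU*\Sigma\sU$ is closed under summands and extensions.
\smallskip
\item[(iii)] If $\sS$ is silting and $\sU\subseteq\sS*\Sigma\sS$, then $\Sigma\sS\subseteq\sU*\Sigma\sU$. That is, each $s\in\sS$ lies in a triangle $s\to u^0\to u^1\to\Sigma s$ with $u^0,u^1\in\sU$.
\end{itemize}
\end{Corollary}

\begin{proof}
Each part is read off from Lemma \ref{lem:vanishing}. For (iii), the required equalities are $\sT(\sU,\Sigma^{\geq2}\sS)=0=\sT(\sS,\Sigma^{\geq1}\sU)$, and they hold because $\sU\subseteq\sS*\Sigma\sS$.
\end{proof}

We also record a form of Schanuel's Lemma.

\begin{Lemma}
\label{lem:Schanuel}
If $f:a\to c$ and $g:b\to c$ factor through each other in $\sT$, then $\cone f\oplus\Sigma b\cong\cone g\oplus\Sigma a$.
\end{Lemma}

\begin{proof}
Automorphisms of $a\oplus b$ turn $(f,g):a\oplus b\to c$ into $(f,0)$ and into $(0,g)$. Take cones.
\end{proof}

\section{The bijection with support $\tau$-tilting pairs}
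\label{sec:pairs}

In this section, $\sS\subseteq\sT$ is silting, and the objects of $\sC=\sS*\Sigma\sS$ decompose uniquely as in Theorem \ref{thm:intro}. We have $\sT(\sS,\Sigma\sC)=0$ and $\sT(\sC,\Sigma^{\geq2}\sC)=0$. By the second equality and Corollary \ref{cor:vanishing}(ii), the class $\Gamma(\sM)$ from the introduction is a presilting subcategory for every subcategory $\sM\subseteq\mod\sS$.

\begin{Remark}
\label{rmk:F}
The functor $F$ has the following standard properties, cf.\ \cite[prop.\ 6.2]{IY}.
\begin{itemize}
\item[(i)] For $s\in\sS$ and $t\in\sT$, Yoneda's Lemma gives $\sT(s,t)\cong\Hom(Fs,Ft)$.
\smallskip
\item[(ii)] Let $\alpha:s\to u$ with $s\in\sS$ and $u\in\sC$. Then $\cone\alpha\in\sC$ by Corollary \ref{cor:vanishing}(ii), and $F(\cone\alpha)\cong\Coker F\alpha$ since $F\Sigma s=0$. Taking $u\in\sS$ shows that the essential image $F(\sC)$ is $\mod\sS$.
\smallskip
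\item[(iii)] $F$ is full on $\sC$. Indeed, let $\varphi:Fx\to Fy$, where $x$ is the cone of a morphism $f:s_1\to s_0$ in $\sS$. By (i), the composite $Fs_0\to Fx\to Fy$ equals $Fg$ for some $g$ with $gf=0$. So $g$ extends to $h:x\to y$, and $Fh=\varphi$ because $Fs_0\to Fx$ is an epimorphism.
\end{itemize}
\end{Remark}

For $x\in\sC$, let $x^\circ$ be obtained by deleting from a decomposition of $x$ the indecomposables which lie in $\Sigma\sS$. By uniqueness, $x^\circ$ is well defined up to isomorphism and additive in $x$.

\begin{Lemma}
\label{lem:summands}
\begin{itemize}
\item[(i)] For $x,y\in\sC$, we have $Fx\cong Fy$ if and only if $x^\circ\cong y^\circ$.
\smallskip
\item[(ii)] If $\sU$ is a subcategory of $\sC$, then $F(\sU)$ is a subcategory of $\mod\sS$. In particular, the projective objects of $\mod\sS$ are representable.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) One direction follows from $Fx^\circ\cong Fx$. Suppose $Fx\cong Fy$, and write $x=\cone f$ with $f:s_1\to s_0$ in $\sS$. The epimorphism $Fs_0\to Fx\cong Fy$ comes from a right $\sS$-approximation $s_0\to y$. By Lemma \ref{lem:vanishing}(ii) it lies in a triangle $s_1'\xrightarrow{g}s_0\to y\to\Sigma s_1'$ with $s_1'\in\sS$. Now $Ff$ and $Fg$ have the same image, so $f$ and $g$ factor through each other. Lemma \ref{lem:Schanuel} gives $x\oplus\Sigma s_1'\cong y\oplus\Sigma s_1$, whence $x^\circ\cong y^\circ$.

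(ii) For $u\in\sU$, any decomposition of $Fu$ has the form $Fx\oplus Fy$ with $x,y\in\sC$. Then $x^\circ\oplus y^\circ\cong u^\circ$ by (i), so $Fx\cong Fx^\circ\in F(\sU)$. The last claim is the case $\sU=\sS$.
\end{proof}

The next lemma is the key to both bijections.

\begin{Lemma}
\label{lem:cone}
Let $\sM$ be a subcategory of $\mod\sS$. Let $\alpha:s\to u$ be a morphism with $s\in\sS$, and with $u\in\sS$ or $u\in\Gamma(\sM)$. Then
\[
  \cone\alpha\in\Gamma(\sM)\;\Leftrightarrow\;F\alpha\text{ is $\sM$-admissible}.
\]
\end{Lemma}

\begin{proof}
Let $y\in\sC$ with $Fy\in\sM$. In both cases $\sT(u,\Sigma y)=0$, so the sequence
\[
  \sT(u,y)\to\sT(s,y)\to\sT(\cone\alpha,\Sigma y)\to0
\]
is exact. By Remark \ref{rmk:F}(i) and (iii), this means
\begin{equation}
\label{equ:key}
  \sT(\cone\alpha,\Sigma y)\cong\Coker\Hom(F\alpha,Fy).
\end{equation}
By Remark \ref{rmk:F}(ii), the modules $Fy$ run through $\sM$, and $\cone\alpha$ is an object of $\sC$ with image $\Coker F\alpha$. The claim follows.
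\end{proof}

\begin{Theorem}
\label{thm:pairs}
The assignments $\sU\mapsto\big(F(\sU),\Ker F(\sU)\big)$ and $(\sM,\Ker\sM)\mapsto\Gamma(\sM)$ are mutually inverse bijections between
\begin{itemize}
\item[(i)] silting subcategories of $\sT$ contained in $\sC$, and
\smallskip
\item[(ii)] support $\tau$-tilting pairs of $\mod\sS$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $\sM$ be any subcategory of $\mod\sS$. The morphisms between projectives in $\mod\sS$ come from $\sS$, so Lemma \ref{lem:cone} with $u\in\sS$ gives
\begin{equation}
\label{equ:T1}
  \text{(T1)}\;\Leftrightarrow\;F(\Gamma(\sM))=\sM.
\end{equation}
When this holds, each morphism from $Fs$ to an object of $\sM$ comes from a morphism $s\to u$ with $u\in\Gamma(\sM)$. So the other case of the lemma gives
\begin{equation}
\label{equ:T2}
  \text{(T2)}\;\Leftrightarrow\;\Sigma\sS\subseteq\Gamma(\sM)*\Sigma\Gamma(\sM).
\end{equation}

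(a) Let $(\sM,\Ker\sM)$ be support $\tau$-tilting. By \eqref{equ:T1}, the presilting subcategory $\Gamma(\sM)$ has image $\sM$. By \eqref{equ:T2}, its thick closure contains $\sS$, so it is silting.

(b) Let $\sU\subseteq\sC$ be silting. Then $\sM=F(\sU)$ is a subcategory by Lemma \ref{lem:summands}(ii). Let $x\in\sU$, and let $y\in\sC$ satisfy $Fy\cong Fu$ with $u\in\sU$. As $x$ is the cone of a morphism in $\sS$, formula \eqref{equ:key} gives $\sT(x,\Sigma y)\cong\sT(x,\Sigma u)=0$. Thus $\sU\subseteq\Gamma(\sM)$, and $\sU=\Gamma(\sM)$ by Corollary \ref{cor:vanishing}(i). Now (T1) holds by \eqref{equ:T1}, and (T2) holds by \eqref{equ:T2} and Corollary \ref{cor:vanishing}(iii).
\end{proof}

\begin{Remark}
The following observations complete the comparison with \cite{IJY} and are not used below.
\begin{itemize}
\item[(i)] Lemma \ref{lem:cone} applied to $s\to0$ gives $\Ker\sM=\sS\cap\Sigma^{-1}\Gamma(\sM)$. So our bijection is the map $\sU\mapsto(F(\sU),\sS\cap\Sigma^{-1}\sU)$ of \cite[thm.\ 3.4]{IJY}.
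\smallskip
\item[(ii)] That theorem also matches presilting subcategories $\sV\subseteq\sC$ with $\tau$-rigid pairs $(\sM,\sE)$, meaning that $\sM$ satisfies (T1) and $\sE$ is a subcategory of $\Ker\sM$. This follows too. Step (b) gives $\sV\subseteq\Gamma(F(\sV))$, so $\sV$ is sent to a $\tau$-rigid pair. By Lemma \ref{lem:summands}(i), the inverse sends $(\sM,\sE)$ to $\{\,x^\circ\oplus\Sigma s\mid x\in\Gamma(\sM),\,s\in\sE\,\}\subseteq\Gamma(\sM)$.
\end{itemize}
\end{Remark}

\section{The case of a silting object}

In this section, $\sT$ is Krull--Schmidt and linear over a commutative ring $\Bbbk$, its Hom-sets are finitely generated over $\Bbbk$, and $\sS=\add s$ is silting. In particular, Section \ref{sec:pairs} applies. Put $E=\End_{\sT}(s)$ and $n=\#s$.

\begin{Remark}
\label{rmk:E}
Evaluation at $s$ identifies $\mod\sS$ with $\mod E$, and $F$ with $\sT(s,-)$.
\begin{itemize}
\item[(i)] By Lemma \ref{lem:summands}(i), non-isomorphic indecomposables of $\sC$ outside $\Sigma\sS$ have non-zero, non-isomorphic images under $F$. These images have local endomorphism rings because $F$ is full. Hence $\mod E$ is Krull--Schmidt, $\#Fx=\#x^\circ$ for $x\in\sC$, and $Fx$ is basic exactly when $x^\circ$ is.
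\smallskip
\item[(ii)] An idempotent $e\in E$ splits off a summand $s_e$ of $s$, and every basic object of $\sS$ arises in this way. We have $Fs_e\cong eE$, so $\Hom_E(Fs_e,N)\cong Ne$. Since $E$ is semiperfect, $\#(E/EeE)$ counts the simple $E$-modules killed by $e$. These are the ones missing from the top of $eE$, so $\#(E/EeE)=n-\#s_e$.
\end{itemize}
\end{Remark}

The following is the two-term case of a consequence of \cite[thm.\ 2.27]{AI}. We prove it with indices, in the manner of \cite{DK}.

\begin{Lemma}
\label{lem:count}
A silting subcategory $\sU\subseteq\sC$ has exactly $n$ indecomposable objects up to isomorphism.
\end{Lemma}

\begin{proof}
Let $K(\sX)$ be the split Grothendieck group of a subcategory $\sX\subseteq\sT$; it is free on the indecomposables of $\sX$. For $x\in\sC$, choose a triangle $s_1\to s_0\to x\to\Sigma s_1$ with $s_i\in\sS$ and put $\ind x=[s_0]-[s_1]\in K(\sS)$. The morphisms $s_0\to x$ from two choices are right $\sS$-approximations, so they factor through each other. By Lemma \ref{lem:Schanuel}, $\ind x$ is independent of the choice, and we get a homomorphism $\ind:K(\sU)\to K(\sS)$.

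Given $a\in\sS$, take a triangle $a\to u^0\to u^1\to\Sigma a$ from Corollary \ref{cor:vanishing}(iii), and a triangle $s_1\to s_0\to u^0\to\Sigma s_1$ as above. By the octahedral axiom, the cone of $s_0\to u^0\to u^1$ is an extension of $\Sigma a$ by $\Sigma s_1$, hence is $\Sigma(s_1\oplus a)$. So $[a]=\ind u^0-\ind u^1$, and $K(\sU)\to K(\sS)$ is surjective.

Since $\Sigma\sS\subseteq\sU*\Sigma\sU$, the same argument gives a surjection $K(\Sigma\sS)\to K(\sU)$. Thus $K(\sU)$ has rank $n$.
\end{proof}

In particular, $u\mapsto\add u$ identifies the sets (iii) and (i) of Theorem \ref{thm:intro}.

\begin{Theorem}
\label{thm:modules}
The functor $F=\sT(s,-)$ induces a bijection between the isomorphism classes of
\begin{itemize}
\item[(i)] basic silting objects of $\sT$ contained in $\sC$, and
\smallskip
\item[(ii)] basic support $\tau$-tilting $E$-modules.
\end{itemize}
\end{Theorem}

\begin{proof}
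(a) Let $u\in\sC$ be basic and silting. Write $u\cong u^\circ\oplus\Sigma s_e$ and put $N=Fu$. Then $Ne\cong\sT(\Sigma s_e,\Sigma u)=0$. By Remark \ref{rmk:E} and Lemma \ref{lem:count}, the module $N$ is basic and
\[
  \#N=\#u^\circ=n-\#s_e=\#(E/EeE).
\]
By Theorem \ref{thm:pairs}, the subcategory $F(\add u)=\add N$ satisfies (T1), so $N$ is support $\tau$-tilting. The same theorem gives $\add u=\Gamma(\add N)$, so $N$ determines $u$.

(b) Let $N$ be basic and support $\tau$-tilting, with $\pi$ and $e$ as in Definition \ref{def:module}. Let $\sM$ be the subcategory of $\mod E$ formed by the finitely presented factor modules of the powers $N^r$. Consider three morphisms:
\begin{itemize}
\item a morphism $f$ in $\sS$ with $Ff=\pi$, whose cone $x$ satisfies $Fx\cong N$;
\smallskip
\item the morphism $s_e\to0$;
\smallskip
\item a morphism $s\to x^r$ whose components generate $\sT(s,x)$ over $\Bbbk$.
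\end{itemize}
If $\alpha$ is any of them, then $\Coker F\alpha\in\sM$ and $\Hom_E(F\alpha,N)$ is surjective. The source of $F\alpha$ is projective, so surjectivity passes from $N$ to every object of $\sM$. Hence $F\alpha$ is $\sM$-admissible.

Applying Lemma \ref{lem:cone} to the three morphisms in turn shows that $\Gamma(\sM)$ contains $x$, $\Sigma s_e$, and the cone of $s\to x^r$. So the thick closure of $\Gamma(\sM)$ contains $s$, and $\Gamma(\sM)$ is silting. By Remark \ref{rmk:E},
\[
  \#(x^\circ\oplus\Sigma s_e)=\#N+\#s_e=n,
\]
so Lemma \ref{lem:count} gives $\Gamma(\sM)=\add(x^\circ\oplus\Sigma s_e)$. The object $x^\circ$ is basic because $N$ is. Removing repeated summands from $\Sigma s_e$ therefore leaves a basic silting object $u\in\sC$ with $Fu\cong N$.
\end{proof}

\end{document}
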